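\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\inter}{int}

\title[Linear orders of finite rank]{Definable linear orders of finite rank are
built from o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C64; Secondary 03C45, 06A05, 06F15}
\keywords{o-minimality, linear order, finite rank, open core, rosy theory}

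\begin{document}

\begin{abstract}
We derive o-minimality from rank conditions. In a saturated structure, a dense
linear order of topological rank $1$ has an o-minimal completion away from a
bounded set of gaps. Every linear order in a structure of finite rank is a
finite lexicographic tower of such orders and finite ones. As an application,
every ordered field in a rosy theory is dense in an o-minimal field that defines
the closures of all its definable sets. We also remove both the group and
uniform finiteness from the open core theorem of Dolich, Miller and Steinhorn.
\end{abstract}

\maketitle

\section{Introduction}

O-minimal structures are often described as the ordered counterparts of strongly
minimal sets. Strongly minimal sets, however, need not be assumed: they are
present in every infinite structure of finite Morley rank. In this paper we
prove the corresponding fact for linear orders, namely that rank conditions
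alone produce o-minimal structures.

Onshuus and Steinhorn proposed a model theory of ordered structures of finite
rank, with o-minimality at the base of the hierarchy \cite{OS}. They showed that
an order assembled from o-minimal sets is piecewise lexicographic. Ramakrishnan
showed that an order definable in an o-minimal group embeds definably in a
single lexicographic power \cite{Ram}. In both results o-minimality is a
hypothesis. An order of rank one need not be o-minimal, since it may have
definable gaps and dense, codense definable subsets. We therefore fill the gaps
and pass to closures.

Let $P$ be a dense linear order without endpoints, definable in a structure $M$.
Following Simon \cite{Sim}, say that $P$ has \emph{topological rank $1$} if no
definable equivalence relation on $P$ with convex classes has infinitely many
infinite classes. The \emph{completion} $\overline P$ is the ordered set of
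definable cuts of $P$, equipped with a predicate for the closure in
$\overline P{}^n$ of each definable subset of $P^n$, for every $n$. Parameters
are allowed throughout. A \emph{gap} is an element of $\overline P\setminus P$.

\begin{theorema}
Let $P$ be a dense linear order without endpoints that is definable in $M$ and
has topological rank $1$.
\begin{enumerate}
\item If $P$ has no gaps, then $\overline P$ is o-minimal.
\item Suppose that $M$ is a monster model and $P$ is defined over the small set
$A$. If $Q\subseteq P$ is nonempty, open, convex and definable, and no
$A$-definable gap lies between two points of $Q$, then $\overline Q$ is
o-minimal. In particular, every point of $P$ lies in an open interval with
o-minimal completion.
\item If $M$ is a monster model and $P$ is a definable ordered group, then
$\overline P$ is o-minimal.
\end{enumerate}
In each case, the sets definable in the completion have $M$-definable traces on
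the original order.
\end{theorema}

Thus cell decomposition and the trichotomy theorem of Peterzil and Starchenko
\cite{PSt} become available near every point of such an order. No assumption is
made on the rest of $M$, which may have the independence property or interpret
arithmetic.

Orders of higher rank reduce to this case. Say that a monster model has
\emph{finite rank} if its interpretable sets carry a definable, additive,
integer-valued dimension that vanishes exactly on finite sets (Definition
\ref{rank}).

\begin{theoremb}
Let $M$ have finite rank and let $P$ be a definable linear order with
$n=\dim(P)$. There are definable convex equivalence relations
$E_0\subseteq\cdots\subseteq E_n=P^2$, invariant under all definable
automorphisms of $(P,<)$, with the following properties. The $E_0$-classes are
finite. For $1\le i\le n$ and each $E_i$-class $C$, the order $C/E_{i-1}$ is
either a point, or is dense of topological rank $1$, so that Theorem A applies
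to it once its endpoints are removed.
\end{theoremb}

Two elements of $P$ are compared in the first factor that separates them, so $P$
is a lexicographic tower whose infinite factors have locally o-minimal
completions. Theorem B comes from iterating an equivalence relation used in
\cite{Ram}, and the substance of the classification lies in Theorem A.

Several cases of Theorem A were known. Wencel constructed an o-minimal
completion for weakly o-minimal nonvaluational expansions of ordered groups
\cite{Wen}, following work on fields in \cite{MMS}. Simon described the closed
definable sets in $\omega$-categorical orders of topological rank $1$
\cite{Sim}. The other precedents concern the \emph{open core} of an ordered
structure, which is the reduct generated by its open definable sets of all
arities. Part (1) says exactly when it is o-minimal.

\begin{corollary}\label{core}
An expansion $M$ of a dense linear order without endpoints has o-minimal open
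core if and only if every open definable subset of $M$ is a finite union of
intervals.
\end{corollary}

Miller and Speissegger proved this for expansions of the real field \cite{MS}.
Dolich, Miller and Steinhorn proved that the open core is o-minimal when $M$ is
definably complete, is uniformly finite, and expands an ordered group
\cite{DMS}. See also \cite{For} for fields and \cite{Fuj} for a locally
o-minimal version for groups. Corollary \ref{core} needs neither a group nor
uniform finiteness, and the latter can fail under its hypothesis \cite{BE}.

\subsubsection*{Algebraic Applications}
Rosy theories are those in which thorn-forking is well behaved \cite{Adl,EO}.
They include all simple theories and all densely ordered o-minimal ones, and
they need not have finite rank.

\begin{corollary}\label{rosy}
Let $M$ be a monster model of a rosy theory. In every definable dense linear
order, every open interval contains one with o-minimal completion. If $F$ is a
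definable ordered field, then $\overline F$ is an o-minimal expansion of a real
closed field in which $F$ is a dense subfield.
\end{corollary}

\begin{corollary}\label{solv}
Let $M$ have finite rank. A definable group $G$ acting definably and faithfully
by automorphisms of a definable linear order is solvable, of derived length at
most $\dim(G)$.
\end{corollary}

This applies in particular to definably left-ordered groups. Solvability was
proved in \cite{BOS} for bi-ordered groups that are assembled from o-minimal
sets in the sense of \cite{OS}.

The restriction on gaps in Theorem A(2) cannot be dropped.

\begin{example}\label{ex}
Order $P=\mathbb Z\times\mathbb Q$ lexicographically. Add the function
$f(a,b)=(a,b+1)$ and a predicate for each cut $C_k=\{(a,b):a<k\}$.
\end{example}

The theory eliminates quantifiers once $f^{-1}$ is named. So, given a definable
binary relation in any model, there is a finite convex partition such that on
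each piece the relation depends only on the position of $y$ among finitely many
$f^j(x)$. A convex equivalence relation of this form is equality or is total on
each piece. Hence the order has topological rank $1$. But the closure of the
graph of $f$ meets the diagonal at every $C_k$ and at no point of $P$, so
$\overline P$ is not o-minimal.

The proof of Theorem A has two main steps. In one variable, we show that the
behavior in Example \ref{ex} is confined to $A$-definable gaps. This lets us
quantify over $\overline P$, which in general is not a definable set. In $n$
variables, we prove by induction a Baire category theorem for families indexed
by boxes. Unions of these families take the place of the $D_\Sigma$-sets of
\cite{DMS}, whose theory relies on the group operation.

\section{Notation and preliminaries}

``Definable'' means definable in $M^{\mathrm{eq}}$ with parameters, and $\acl$
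is taken in $M^{\mathrm{eq}}$. We assume no saturation unless $M$ is called a
monster model. Ordered groups are bi-ordered. Until Section \ref{higher}, $P$ is
a definable dense linear order without endpoints, of topological rank $1$.

\begin{definition}
A \emph{cut} is a nonempty proper initial segment of $P$ with no greatest
element. Let $K$ be the set of definable cuts, ordered by inclusion. We identify
$p\in P$ with $\{q:q<p\}$, so that $P$ is dense in $K$. A \emph{definable subset
of $K$} is a definable family of cuts, regarded as a set of imaginaries.
\end{definition}

A nonempty definable subset of $K$ has a supremum and an infimum in
$K\cup\{\pm\infty\}$. If $P$ is $A$-definable, then a cut that is algebraic over
$A$ is $A$-definable, since its conjugates are linearly ordered.

\begin{definition}
Unless other endpoints are specified, an \emph{interval} is a set
$(a,b)\subseteq K$ with $a<b$ in $P$. A \emph{box} is a product of intervals,
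coded by its endpoints. A subset of $K^n$ is \emph{d-open} if it is the union of
a definable set of boxes, \emph{d-closed} if its complement is d-open, and
\emph{constructible} if it is a finite Boolean combination of d-open sets. A
family of such sets is \emph{definable} if the sets of boxes are uniformly
definable.
\end{definition}

The d-open sets are closed under finite intersections, unions of definable
families, products, coordinate projections, and fibers over points of $K^m$. The
relation $<$ is d-open. Points of $K$ are d-closed, as is the closure of a
definable subset of $P^n$. The interior of a d-closed set is d-open. We write
$\pi:K^{n+1}\to K^n$ for the projection omitting the last coordinate, $X_x$ for
the fiber of $X$ over $x$, and $\cl$, $\inter$, $\bd$ for closure, interior and
boundary.

\begin{definition}
A family $(G_I)$ indexed by the boxes $I$ of some $K^m$, $m\ge1$, is
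\emph{antitone} if $G_I\subseteq G_{I'}$ whenever $I'\subseteq I$. A
\emph{$\Sigma$-set} is the union of a definable antitone family of d-closed
sets. For a definable family $(F_s)_{s\in P^m}$ of d-closed sets, let $F^*$ be
the $\Sigma$-set
\[
F^*=\bigcup_I\ \bigcap_{s\in I\cap P^m}F_s .
\]
\end{definition}

We use three standard results. The first is a form of P.~M.~Neumann's lemma. The
second follows from local character and base monotonicity of thorn-independence,
which implies algebraic independence. See \cite{Adl,EO} for both.

\begin{fact}\label{neumann}
If $A\subseteq B$ are small subsets of a monster model, there is an automorphism
$\sigma$ over $A$ with $\acl(\sigma B)\cap\acl(B)=\acl(A)$.
\end{fact}

\begin{fact}\label{local}
In a monster model of a rosy theory $T$, let $a$ be an element and let
$(A_i)_{i<|T|^+}$ be an increasing chain of small sets. Then
$\acl(A_ia)\cap A_{i+1}\subseteq\acl(A_i)$ for some $i$.
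\end{fact}

\begin{fact}[\cite{PS}]\label{ps}
O-minimal ordered groups are abelian and divisible, and o-minimal ordered fields
are real closed.
\end{fact}

\section{Definable sets in one variable}

\begin{lemma}\label{line}
\begin{enumerate}
\item An open definable subset of $P$ is a finite union of convex sets.
\item An infinite definable subset of $K$ is dense in some interval.
\item A definable family of finite subsets of a definable $S\subseteq K$ that is
linearly ordered by inclusion has finite union.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The convex components of the set are infinite. Together with the remaining
singletons, they are the classes of a definable convex equivalence relation.

(2) Let $Z$ be definable and nowhere dense. Call $p,q\in P$ equivalent if $p=q$
or the closed interval between them misses $Z$. There is an infinite class
between any two points of $Z$, so $Z$ is finite.

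(3) Otherwise the union is dense in an interval. Choose $c\in P$ in that
interval, and let $Z$ be the set of all points $\max\{x\in G:x<c\}$ with $G$ in
the family. Then $Z$ is infinite, because its supremum $c$ is not attained. If
$z\in Z$ comes from $G$, then every smaller element of $Z$ comes from a subset
of $G$, and so lies in $G$. Thus each element of $Z$ has finitely many
predecessors in $Z$, contradicting (2).
\end{proof}

The next lemma is the $1$-dimensional case of our Baire category theorem.

\begin{lemma}\label{finite}
Let $S\subseteq K$ be definable and let $(G_I)$ be a definable antitone family
of finite subsets of $S$. Then $D=\bigcup_IG_I$ is finite.
\end{lemma}
\begin{proof}
Taking the union over one factor of the index box at a time, we may suppose that
the indices are intervals. For $x\in D$, the set
\[
O_x=\{p\in P: x\in G_I\text{ for some }I\ni p\}
\]
is nonempty and open. Let $l_x<r_x$ in $K\cup\{\pm\infty\}$ be the endpoints of
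its first convex component. Each $p\in P$ lies in $O_x$ for only finitely many
$x$, since all such $x$ belong to $\bigcup_{d>p}G_{(p,d)}$, which is finite by
Lemma \ref{line}(3). Given $z\in K\cup\{+\infty\}$, the sets
$\{x:l_x<p,\ z\le r_x\}$ for $p<z$ in $P$ are therefore finite, and they form a
chain. Hence
\begin{equation}\label{star}
\text{only finitely many $x$ satisfy }l_x<z\le r_x .
\end{equation}
Symmetrically, for $z\in K\cup\{-\infty\}$ only finitely many $x$ satisfy
$l_x\le z<r_x$. In particular, $x\mapsto l_x$ is finite-to-one.

Assume that $D$ is infinite. Then the $l_x$ are dense in some interval $(a,b)$.
By \eqref{star} with $z=b$, this remains true when $x$ is restricted to
$D'=\{x:a<l_x<r_x<b\}$. Call $x\in D'$ \emph{maximal} if $(l_x,r_x)$ is not
properly contained in $(l_y,r_y)$ for any $y\in D'$. By \eqref{star}, the
interval of each $x\in D'$ is contained in that of a maximal element. The $r_x$
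with $x\in D'$ approach $b$ without attaining it, so there are infinitely many
maximal elements, and their left endpoints are dense in some interval. Thus
there is a maximal $x$ with $l_x<l_y<r_x$ for infinitely many maximal $y$. Each
such $y$ has $r_y>r_x$, contradicting \eqref{star} with $z=r_x$.
\end{proof}

\begin{lemma}\label{indep}
Let $M$ be a monster model and $P$ be defined over the small set $A$. If
$c\in K\setminus\acl(A)$, then every interval $J$ contains some $d\in P$ with
$c\notin\acl(Ad)$.
\end{lemma}
\begin{proof}
If not, compactness gives an $A$-definable family $(\Phi_d)_{d\in P}$ of finite
sets of cuts with $c\in\Phi_d$ for all $d\in J\cap P$. By Lemma \ref{finite},
$\bigcup_I\bigcap_{d\in I\cap P}\Phi_d$ is finite. It is $A$-definable and
contains $c$, a contradiction.
\end{proof}

A definable set of intervals may cover every point of $P$ and still miss a gap,
as the intervals $(p,f(p))$ do in Example \ref{ex}. We need to detect this by a
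formula.

\begin{definition}
Let $(\JJ_t)$ be a definable family of sets of intervals. Say that $t$
\emph{covers} $x\in K$ if $x\in\bigcup\JJ_t$. A \emph{test set} for the family
is a definable $S\subseteq K$ such that, for all $t$ and all $a\le b$ in $P$, if
$t$ covers every point of $S\cap[a,b]$ then it covers every point of $[a,b]$.
Say that $P$ \emph{has test sets} if every such family has one.
\end{definition}

We will locate a missed gap by comparing $\JJ_t$ with other members of the
family that alternate with it as often as possible near the gap.

\begin{theorem}\label{expose}
Let $M$ be a monster model, and let $P$ and $(\JJ_t)$ be defined over the small
set $A$. There is a definable $S\subseteq K$ with the following property. If $I$
is an interval, $t$ covers $P\cap I$, and $c\in I$ is not covered by $t$, then
$c\in S$ or $c\in\acl(A)$.
\end{theorem}
\begin{proof}
Define a nondecreasing function $f_t:P\to K\cup\{+\infty\}$ by
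\[
f_t(p)=\sup\bigl(\{p\}\cup\{\sup J:J\in\JJ_t,\ \inf J\le p\}\bigr).
\]
Then $t$ covers $x$ if and only if $f_t(p)>x$ for some $p<x$. Relative to $t$,
call an interval $(p,p')$ \emph{positive} for $u$ if $f_t(p')<f_u(p)$, and
\emph{negative} for $u$ if $f_u(p')<f_t(p)$. We have $f_u>f_t$ on positive
intervals and $f_u<f_t$ on negative ones. We make two observations.
\begin{enumerate}
\item[(a)] If $u$ covers $x$ and $t$ does not, then for every $q<x$ there is a
positive interval with endpoints between $q$ and $x$. If $t$ covers $x$ and $u$
does not, there is a negative one.
\item[(b)] If $u$ covers $P\cap I$, then every $x\in I$ not covered by $u$ is
algebraic over $A$, $u$ and the endpoints of $I$. Indeed, the uncovered points
of $I$ in any definable set of cuts form a nowhere dense set, which is finite by
Lemma \ref{line}(2).
\end{enumerate}

An \emph{alternation} of length $\ell$ for $u$ is a sequence of intervals
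$J_1<\cdots<J_\ell$ that are alternately positive and negative, starting with
either sign. Let $W_u$ be the set of points of $P$ lying in a positive interval.
It has finitely many convex components, and by saturation their number is
bounded independently of $t$ and $u$. So the lengths of alternations have a
uniform bound $L$.

For $\ell\le L$ and $a<b$ in $P$, let $X(t,I,\ell,a,b)$ be the set of
$q\in P\cap(a,b)$ for which some $u$ covers $P\cap I$, has an alternation of
length $\ell$ with endpoints in $(a,q]$, and has no positive interval inside
$(q,b)$. Let $S$ be the set of infima of the nonempty sets of this form. It is a
definable subset of $K$.

Now fix $t$, $I$, $c$ as in the statement, with $c\notin\acl(A)$. Note that
$c\notin P$. Using Lemma \ref{indep} twice, shrink $I$ around $c$ and add its
endpoints to $A$, keeping $c\notin\acl(A)$. Let $M_0\prec M$ be small and
contain $A$, $t$ and $c$. Let $\mu\subseteq I$ be the intersection of all
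intervals around $c$ with endpoints in $M_0$. Call $(u,q,b)$ an
\emph{$\ell$-witness} if:
\begin{itemize}
\item $u$ covers $P\cap I$, $q\in P\cap\mu$, $b\in P(M_0)$ and $b>c$;
\item $u$ has an alternation of length $\ell$ whose endpoints are in $\mu$ and
at most $q$;
\item $u$ has no positive interval inside $(q,b)$.
\end{itemize}
Taking $u=t$ gives a $0$-witness. Let $\ell$ be greatest such that there is an
$\ell$-witness.

\begin{claim}\label{right}
Every $\ell$-witness $(u,q,b)$ has $q>c$.
\end{claim}
\begin{proof}
Assume that $q<c$. By (a), $u$ does not cover $c$. Let $M_1\prec M$ be small and
contain $M_0$, $u$, $q$ and the endpoints of the alternation. By Lemma
\ref{indep} and transfinite induction, there is a small $D\subseteq P$ that
meets every interval with endpoints in $M_1$ and has $c\notin\acl(AD)$. Apply
Fact \ref{neumann} to $AD\subseteq M_1D$ to obtain $\sigma$, and put
$u_\pm=\sigma^{\pm1}(u)$ and $c_\pm=\sigma^{\pm1}(c)$. Neither $c_+$ nor $c_-$
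is algebraic over $M_1$. Since $\sigma$ fixes $D$, both lie in $\mu$ and exceed
$q$. By (b), both are covered by $t$ and by $u$. Applying $\sigma^{\pm1}$, we
see that $u_\pm$ covers $P\cap I$ and $c$, but does not cover $c_\pm$.

Each interval $(p,p')$ of the alternation has a subinterval with the same sign
for $u_\pm$. To see this, choose $d<d'$ in $D\cap(p,p')$. In the positive case,
choose $r\in D$ with $f_t(p')<r<f_u(p)$. Then $f_u(d)>r$, and so
$f_{u_\pm}(d)>r>f_t(d')$. The negative case is symmetric. Moreover, by (a),
$u_\pm$ has a positive interval between $q$ and $c$, and a negative one between
$q$ and $c_\pm$. So each of $u_+$ and $u_-$ has an alternation of length
$\ell+1$ with endpoints in $\mu$ and below $\max(c,c_+,c_-)$.

The convex components of $W_{u_+}$ and $W_{u_-}$ have finitely many endpoints.
Choose $b'\in P(M_0)$ with $c<b'\le b$ below all those endpoints that lie above
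$\mu$. By saturation, choose $q'\in P\cap\mu$ above the remaining endpoints and
above $c$, $c_+$, $c_-$. Each of $W_{u_+}$ and $W_{u_-}$ then contains or misses
$P\cap(q',b')$. If $W_{u_\pm}$ missed it, $(u_\pm,q',b')$ would be an
$(\ell+1)$-witness. So both contain it.

The interval $(q',b')$ contains one with endpoints in $M_0$, and hence a point
$p\in D$. As $p\in W_{u_+}\cap W_{u_-}$, there is $p'\in P\cap(p,b')$ such that
$f_{u_+}(p)$ and $f_{u_-}(p)$ both exceed $f_t(p')$. But
$f_{u_\pm}(p)=\sigma^{\pm1}(f_u(p))$ and $\sigma$ preserves the order, so one of
these two values is at most $f_u(p)$. Thus $(p,p')\subseteq(q,b)$ is positive
for $u$, a contradiction.
\end{proof}

Fix an $\ell$-witness $(u_0,q_0,b)$. For $a<c$ in $P(M_0)$, the set
$X_a=X(t,I,\ell,a,b)$ contains $q_0$. If every $X_a$ had an element below $c$,
saturation would give an $\ell$-witness contradicting Claim \ref{right}. So
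$c\le\inf X_a\le q_0$ for some $a$. Then $\inf X_a$ is an $M_0$-definable cut in
$\mu$, and hence equals $c$. Therefore $c\in S$.
\end{proof}

\begin{corollary}\label{tests}
In cases (1) and (3) of Theorem A, $P$ has test sets. In case (2), $Q$ has
topological rank $1$ and has test sets.
\end{corollary}
\begin{proof}
In case (1), take $S=P=K$.

In case (2), a convex equivalence relation on $Q$ extends by singletons to $P$,
so $Q$ has topological rank $1$. Identify $\overline Q$ with the convex hull of
$Q$ in $K$. By letting its parameters vary, any definable family of sets of
intervals of $Q$ becomes part of an $A$-definable family of sets of intervals of
$P$. Take $S$ from Theorem \ref{expose}. No gap in $\overline Q$ is algebraic
over $A$, so $Q\cup(S\cap\overline Q)$ is a test set.

In case (3), let the group and $(\JJ_t)$ be defined over $A$, and take $S$ from
Theorem \ref{expose} for the family of all left translates $g\JJ_t$. The orbit
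of any $c\in K$ under left translation is an infinite definable set, so
$gc\notin\acl(A)$ for some $g$. Hence $P\cup\bigcup_{g\in P}g^{-1}S$ is a test
set for $(\JJ_t)$.
\end{proof}

\section{Definable sets in $n$ variables}

In this section we suppose that $P$ has test sets, and we show that the
constructible sets are the definable sets of an o-minimal structure on $K$. No
saturation is used. The constructions in the next two lemmas are uniform: they
take definable families to definable families.

\begin{lemma}\label{proj}
If $F\subseteq K^{n+1}$ is d-closed and $c\le d$ are in $P$, then
$\pi(F\cap(K^n\times[c,d]))$ is d-closed. Whether a d-closed set meets a closed
box is a definable condition on their parameters.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be a definable set of boxes whose union is the complement of
$F$. For a box $B\subseteq K^n$, let $\JJ_B$ consist of the intervals $J$ such
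that $B\times J$ is contained in a member of $\mathcal B$. Let $S$ be a test set
for this family, with the parameters of $\mathcal B$ also allowed to vary. Put
$Y_B=(S\cap[c,d])\setminus\bigcup\JJ_B$. We show that the complement of the
projection is the union of the boxes $B$ with $Y_B=\emptyset$.

If $Y_B=\emptyset$, then $B\times[c,d]$ misses $F$. Conversely, suppose that
$Y_B\ne\emptyset$ for all $B\ni x$. These sets decrease as $B$ shrinks, and
$y=\sup_{B\ni x}\inf Y_B$ is a definable cut in $[c,d]$. If $(x,y)$ belonged to
some $B_0\times J\in\mathcal B$, then $Y_B$ would meet $J$ for all small
$B\subseteq B_0$ around $x$, although $J\in\JJ_B$. So $(x,y)\in F$.

The second statement follows by projecting repeatedly, down to $K^0$.
\end{proof}

\begin{lemma}\label{sigma}
\begin{enumerate}
\item A constructible subset of $K$ is a finite union of points and intervals
with endpoints in $K\cup\{\pm\infty\}$.
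\item Constructible sets are $\Sigma$-sets. The $\Sigma$-sets are closed under
finite unions, finite intersections, products and coordinate projections.
\item The closure of a $\Sigma$-set is d-closed. Hence a $\Sigma$-set that is
relatively closed in a constructible set is constructible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $U\subseteq K$ be d-open. Call $p,q\in P$ equivalent if $p=q$ or the
closed interval of $K$ between them lies in $U$. This is definable by Lemma
\ref{proj}. Its infinite classes are the traces on $P$ of the convex components
of $U$. So there are finitely many components, and they have endpoints in
$K\cup\{\pm\infty\}$.

(2) A d-closed set is the union of a constant family. If $U=\bigcup\mathcal B$
is d-open and $s=(a_1,b_1,\ldots,a_n,b_n)$, let $F_s=\prod_i[a_i,b_i]$ when this
set lies in a member of $\mathcal B$, and let $F_s=\emptyset$ otherwise. Then
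$U=F^*$. For unions, intersections and products, combine $G_I$ with $G'_{I'}$
and index the result by $I\times I'$. Finally, $\pi(\bigcup_IG_I)$ is the union
of the sets
\[
\pi\bigl(G_I\cap(K^n\times[\sup J,\inf J'])\bigr),
\]
which are d-closed by Lemma \ref{proj} and antitone in $I\times J\times J'$.

(3) The complement of $\cl(\bigcup_IG_I)$ is the union of the boxes whose
closure misses every $G_I$. This is a definable set of boxes by Lemma
\ref{proj}.
\end{proof}

\subsubsection*{Baire category}
Let $(\mathrm B_n)$ be the following statement: the union of a definable
antitone family of nowhere dense d-closed subsets of $K^n$ is nowhere dense.

We first check $(\mathrm B_1)$. The members $G_I$ of such a family are finite by
Lemma \ref{sigma}(1). Each point of $G_I$ has the form
$\sup\{p\in P:[a,p]\cap G_I=\emptyset\}$ for some $a\in P$. So all the $G_I$ lie
in one definable subset of $K$, and their union is finite by Lemma
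\ref{finite}. The inductive step follows the proof of the Kuratowski--Ulam
theorem.

\begin{lemma}\label{generic}
Suppose that $(\mathrm B_n)$ holds.
\begin{enumerate}
\item Let $(Y^1_s),\ldots,(Y^r_s)$ be definable families of $\Sigma$-subsets of
$K^n$, indexed by $s\in P^m$. For all $x$ outside a nowhere dense d-closed set,
the set of $s$ with $x\notin\bigcup_j\bd(Y^j_s)$ is dense in $K^m$.
\item Let $Y$ be the union of a definable antitone family $(G_I)$ of nowhere
dense d-closed subsets of $K^{n+1}$. Then $Y_x$ is finite for all $x$ outside a
nowhere dense d-closed subset of $K^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a $\Sigma$-set presented as $Y=\bigcup_IG_I$, put
$\partial Y=\cl(Y)\setminus\bigcup_I\inter(G_I)$. This set is d-closed and
contains $\bd(Y)$. If it contained a box $B$, the sets $G_I\cap\cl(B)$ would be
nowhere dense with union dense in $B$, contrary to $(\mathrm B_n)$. So
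$\partial Y$ is nowhere dense. Let $F_s=\bigcup_j\partial Y^j_s$. By
$(\mathrm B_n)$, the d-closed set $\cl(F^*)$ is nowhere dense, and every $x$
outside it is as required.

(2) For an interval $J$, let $Z_{I\times J}=\{x:\{x\}\times J\subseteq G_I\}$.
This set is d-closed, since its complement is the projection of a d-open set. It
is nowhere dense and antitone in $I\times J$. So the closure $Z$ of the union of
these sets is d-closed and nowhere dense. If $x\notin Z$, every fiber $(G_I)_x$
is nowhere dense, and then $Y_x$ is finite by the proof of $(\mathrm B_1)$.
\end{proof}

\begin{theorem}\label{baire}
The statement $(\mathrm B_n)$ holds for every $n\ge1$.
\end{theorem}
\begin{proof}
Suppose that $(\mathrm B_n)$ holds, and let $Y\subseteq K^{n+1}$ be as in Lemma
\ref{generic}(2). Assume that $Y$ is dense in a box $B\times J_0$. For
$J=(c,d)$, let $Y(J)=\pi(Y\cap(K^n\times J))$. These sets form a definable
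family of $\Sigma$-sets indexed by $(c,d)\in P^2$. Choose $x\in B$ outside both
exceptional sets of Lemma \ref{generic}. As $Y_x$ is finite, there is an
interval $J\subseteq J_0$ that misses $Y_x$ and has $x\notin\bd(Y(J))$. Then
$x\notin\cl(Y(J))$. But $Y(J)$ is dense in $B$, a contradiction.
\end{proof}

\begin{lemma}\label{graphs}
Let $n\ge1$ and let $F\subseteq K^{n+1}$ be d-closed and nowhere dense. There is
a nowhere dense d-closed $N\subseteq K^n$ such that, on $K^n\setminus N$, the
fiber $F_x$ is finite, its size is locally constant, and its $i$-th element is a
continuous function of $x$ where defined.
\end{lemma}
\begin{proof}
For $(c,d)\in P^2$, consider the six sets $\{x:|F_x\cap J|\ge j\}$, where
$j\in\{1,2\}$ and $J$ is $(c,d)$, $(-\infty,d)$ or $(c,+\infty)$. They are
projections of constructible sets, and so form definable families of
$\Sigma$-sets. Let $N$ be the union of the exceptional set of Lemma
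\ref{generic}(1) for these families and that of Lemma \ref{generic}(2) for $F$.

Fix $x\notin N$ and write $F_x=\{b_1<\cdots<b_k\}$. Call an interval or ray $J$
\emph{good} if $\min(2,|F_{x'}\cap J|)$ is constant for $x'$ near $x$. There are
good intervals and rays with endpoints in any prescribed intervals. Choose
disjoint good intervals $J_i\ni b_i$, as small as we like. Cover the rest of $K$
by finitely many good intervals and rays that miss $F_x$, taking their endpoints
inside the $J_i$ (if $k=0$, use two overlapping rays). For $x'$ near $x$, the
fiber $F_{x'}$ then has exactly one point in each $J_i$, and no other points.
\end{proof}

\subsubsection*{Cells}
We define cells as in \cite[Ch.~3]{vdD}, using continuous functions whose graphs
are $\Sigma$-sets. Let $X\subseteq K^n$ be constructible. A \emph{graph over
$X$} is the graph of such a function $f:X\to K$. A \emph{band over $X$} is a set
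$\{(x,y):x\in X,\ f(x)<y<g(x)\}$, where $f<g$ are such functions or are
constantly $\pm\infty$. The point $K^0$ is a cell, and the cells in $K^{n+1}$
are the graphs and bands over cells in $K^n$.

\begin{lemma}\label{cells}
\begin{enumerate}
\item Graphs, bands and cells are constructible.
\item If a coordinate projection $p$ restricts to a homeomorphism between
constructible sets $C$ and $C'$, then $X\subseteq C$ is constructible if and
only if $p(X)$ is.
\item A non-open cell in $K^n$ is mapped homeomorphically onto a cell in $K^d$
by a coordinate projection, for some $d<n$.
\item A nonempty constructible relatively clopen subset of a cell is the whole
cell.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subsets of $X\times K$ given by $y\le f(x)$ and by $y\ge f(x)$ are
relatively closed $\Sigma$-sets. Apply Lemma \ref{sigma}(3).

(2) For d-closed $F$, the set $p(F\cap C)$ is a relatively closed
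$\Sigma$-subset of $C'$, and so is constructible. The bijection $C\to C'$
preserves Boolean operations, which gives one direction. For the other, use
$X=C\cap p^{-1}(p(X))$.

(3) Omit the coordinates at which a graph was taken. By induction on $n$, this
is a homeomorphism onto a set built from bands. The graphs of the functions
bounding these bands are coordinate projections of the original graphs, and so
are $\Sigma$-sets.

(4) Let $X$ be such a subset of a cell $C\subseteq K^{n+1}$. By Lemma
\ref{sigma}(1), each fiber of $X$ is empty or is the whole fiber of $C$. The map
$\pi:C\to\pi(C)$ is open, so $\pi(X)$ is clopen in $\pi(C)$. It is a
$\Sigma$-set, hence constructible, and so equals $\pi(C)$ by induction.
\end{proof}

\begin{theorem}\label{decomp}
Given constructible $X_1,\ldots,X_r\subseteq K^n$, there is a finite partition
of $K^n$ into cells that is compatible with them, meaning that each $X_j$ is a
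union of parts.
\end{theorem}
\begin{proof}
The case $n=1$ is Lemma \ref{sigma}(1). Suppose that the theorem holds up to
$n$, and let $X_1,\ldots,X_r\subseteq K^{n+1}$. It suffices to find a compatible
finite partition into graphs and bands over constructible sets, since their
bases can then be partitioned into cells.

The set $F=\bigcup_j\bd(X_j)$ is d-closed by Lemma \ref{sigma}. It is nowhere
dense, because each $X_j$ is a Boolean combination of open sets. Take $N$ from
Lemma \ref{graphs}, and partition $K^n$ into cells compatibly with $N$. We treat
$C\times K$ separately for each of these cells $C$.

If $C$ is not open, take $p:C\to C'\subseteq K^d$ from Lemma \ref{cells}(3). By
Lemma \ref{cells}(2), the map $p\times\mathrm{id}$ takes the sets
$X_j\cap(C\times K)$ to constructible subsets of $C'\times K$. As $d+1\le n$, we
can partition $C'\times K$ into cells compatibly with these images. The
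preimages of the cells are graphs and bands over constructible subsets of $C$.

If $C$ is open, then it misses $N$. For each $j$, the set
$\{x\in C:|F_x|\ge j\}$ is a relatively clopen $\Sigma$-subset of $C$. It is
therefore constructible, and is empty or all of $C$. So $F\cap(C\times K)$ is
the union of the graphs of continuous functions $f_1<\cdots<f_k$. These graphs
are $\Sigma$-sets, being projections of
\[
\{(x,y_1,\ldots,y_k):x\in C,\ y_1<\cdots<y_k,\ y_1,\ldots,y_k\in F_x\}.
\]
The complementary bands miss $F$. Each $X_j$ thus meets each band in a
relatively clopen set, and so contains or misses it. The sets
$\{x\in C:(x,f_i(x))\in X_j\}$ are constructible by Lemma \ref{cells}(2), and we
subdivide the graphs accordingly.
\end{proof}

\begin{proof}[Proof of Theorem A]
Replacing $P$ by $Q$ in case (2), we may suppose by Corollary \ref{tests} that
$P$ has test sets. The projection of a cell is a cell, so by Theorem
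\ref{decomp} the constructible sets are closed under projections. They are also
closed under Boolean operations, products and permutations of coordinates, and
they include the order, all points, and all predicates of $\overline P$. Hence
every set definable in $\overline P$ is constructible. By Lemma \ref{sigma}(1),
$\overline P$ is o-minimal. The trace on $P^n$ of a constructible set is plainly
definable in $M$.

For the last assertion of (2), the $A$-definable gaps form a small set. By
saturation, every point of $P$ lies in an interval that contains none of them.
\end{proof}

\begin{proof}[Proof of Corollary \ref{core}]
The condition is clearly necessary. Suppose that it holds. A definable cut is an
open definable set, so it has an endpoint in $M$, and there are no gaps. Given a
definable convex equivalence relation, let $U$ be the union of the interiors of
its classes. The supremum of a class is never in $U$, so the interiors of
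distinct infinite classes lie in distinct convex components of $U$. Thus the
order has topological rank $1$. By Theorem A(1), the structure on $M$ generated
by the closed definable sets is o-minimal.
\end{proof}

\section{Definable linear orders of higher rank}\label{higher}

From now on, $M$ is a monster model and $T$ is its theory.

\begin{definition}\label{rank}
Say that $M$ has \emph{finite rank} if there is a function $\dim$ from the
nonempty definable sets to $\mathbb N$ such that:
\begin{enumerate}
\item $\dim(X)=0$ if and only if $X$ is finite;
\item $\dim(X\cup Y)=\max(\dim(X),\dim(Y))$;
\item for each definable surjection $f:X\to Y$ and each $k$, the set of $y$ with
$\dim(f^{-1}(y))=k$ is definable, and if it is all of $Y$ then
$\dim(X)=k+\dim(Y)$.
\end{enumerate}
\end{definition}

For instance, this holds if $T$ eliminates imaginaries and $\exists^\infty$, and
$\acl$ has the exchange property on $M$.

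\begin{lemma}\label{directed}
Let $M$ have finite rank. If $X$ is the union of a definable family
$(X_t)_{t\in Z}$ of sets of dimension at most $i$, directed under inclusion,
then $\dim(X)\le i$.
\end{lemma}
\begin{proof}
For every $k$, the set $X^k$ is an image of $\{(t,x):t\in Z,\ x\in X_t^k\}$. So
$k\dim(X)\le\dim(Z)+ki$. Take $k>\dim(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $xE_iy$ hold if the closed interval of $P$ between $x$ and $y$ has dimension
at most $i$. The relation used in \cite{Ram} is $E_{n-1}$. Each $E_i$ is a
definable convex equivalence relation. It is invariant under definable
automorphisms, since definable bijections preserve dimension. By Lemma
\ref{directed}, every $E_i$-class has dimension at most $i$. In particular, the
$E_0$-classes are finite.

Let $i\ge1$ and let $C$ be an $E_i$-class. If $x<y$ in $C$ are not
$E_{i-1}$-equivalent, then $[x,y]$ has dimension $i$, and so is not covered by
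the $E_{i-1}$-classes of $x$ and $y$. Thus $C/E_{i-1}$ is a point or is dense.
Assume that a definable convex equivalence relation on $C/E_{i-1}$ has
infinitely many infinite classes. Their preimages in $C$ are infinitely many
fibers of a definable map, each of dimension $i$. Then $\dim(C)>i$, a
contradiction.
\end{proof}

For the corollaries we must extend a group operation to the completion.

\begin{lemma}\label{group}
Let $G$ be a nontrivial definable ordered group whose order is dense and of
topological rank $1$. Then $\overline G$ defines an ordered group operation
extending that of $G$. In particular, $G$ is abelian.
\end{lemma}
\begin{proof}
For cuts $x$ and $y$, let $xy=\{ab:a,b\in G,\ a<x,\ b<y\}$. This makes
$\overline G$ a monoid extending $G$, with an operation that is nondecreasing in
each variable. Given $x$, let $x'$ be the cut $\{b^{-1}:b\in G,\ b>x\}$, so that
$xx'\le1$. If $xx'<1$, there is $e>1$ in $G$ with $ea<b$ whenever $a<x<b$. Then
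left translation by $e$ fixes $x$. The stabilizer of $x$ is thus a nontrivial
proper definable convex subgroup. It is infinite and has infinite index, so its
cosets contradict topological rank $1$.

Hence $\overline G$ is a densely ordered group. Its operation is therefore
continuous, and its graph is the closure of the graph of the operation of $G$.
By Theorem A(3) and Fact \ref{ps}, $\overline G$ is abelian.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rosy}]
Assume that an open interval $I$ of a definable dense order has no open
subinterval of topological rank $1$. We construct decreasing open intervals
$I_i\subseteq I$ and increasing small sets $A_i$, for $i<|T|^+$. Given $I_i$,
choose a definable convex equivalence relation on it with infinitely many
infinite classes. Let $A_i$ contain its parameters and everything chosen
earlier. By saturation, some infinite class $e_i$ is not algebraic over $A_i$.
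Choose $I_{i+1}$ inside $e_i$. At limit stages, saturation gives an interval
inside all the earlier ones. Finally take $a\in\bigcap_iI_i$. For every $i$, the
element $e_i$ lies in $\acl(A_ia)\cap A_{i+1}$ but not in $\acl(A_i)$,
contradicting Fact \ref{local}. So $I$ has a subinterval of topological rank
$1$, and Theorem A(2) gives the first statement.

An ordered field $F$ is definably order-isomorphic to each of its open
intervals. So $F$ and $F^{>0}$ have topological rank $1$, and $\overline F$ is
o-minimal by Theorem A(3). Lemma \ref{group} extends addition to $\overline F$
and multiplication to $\overline F{}^{>0}$, definably in $\overline F$. The
distributive law holds for positive elements by continuity and density.
Extending multiplication by the rule of signs makes $\overline F$ an ordered
field, which is real closed by Fact \ref{ps}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{solv}]
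Suppose that $G$ is nontrivial. It suffices to find a definable normal subgroup
with infinite abelian quotient, since such a subgroup has smaller dimension and
we can use induction.

Apply Theorem B to the order $P$ on which $G$ acts. The group acts nontrivially
on $P/E_0$, because finite linear orders are rigid. Let $i$ be least such that
$G$ acts trivially on $P/E_i$. Then $G$ acts nontrivially on $C/E_{i-1}$ for
some $E_i$-class $C$. Let $Q$ be the downward closure in $C/E_{i-1}$ of the set
of points moved by $G$. It is $G$-invariant and has no greatest element.

For $g\in G$, the sets $\{q:gq>q\}$ and $\{q:gq<q\}$ are open. By Lemma
\ref{line}(1), $g$ is above, below, or equal to the identity on some final
segment of $Q$. The elements of the last kind form a definable normal subgroup
$N$, and comparison on final segments makes $H=G/N$ a definable ordered group.

Assume that $N=G$. Then $G$ is the union of the chain of subgroups $G_q$, for
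$q\in Q$, where $G_q$ is the pointwise stabilizer of $\{r\in Q:r\ge q\}$. Given
$q$, some $r\ge q$ is moved by some $g\in G$, and hence by every nonzero power
of $g$. So $G_q$ has infinite index, and $\dim(G_q)<\dim(G)$. This contradicts
Lemma \ref{directed}.

Thus $m=\dim(H)\ge1$. Form the relation $E_{m-1}$ on $H$ as in the proof of
Theorem B. It is invariant under left and right translations, so the class $H_0$
of the identity is a definable convex normal subgroup, of dimension less than
$m$. The quotient $H/H_0$ is infinite, and its order is dense of topological
rank $1$. By Lemma \ref{group} it is abelian, and the preimage of $H_0$ in $G$
is the required subgroup.
\end{proof}

\end{document}
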